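\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\vph}{\varphi}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\GG}{\mathcal G}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\Grad}{\mathrm{Gr}^{\mathrm{ad}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[The Painlev\'e property of KP and Calogero--Moser spaces]
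{The Painlev\'e property of the KP equation and Calogero--Moser spaces for finite dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{KP equation, Painlev\'e property, tau functions, adelic Grassmannian, Calogero--Moser spaces, finite dimensional algebras}
\subjclass[2020]{Primary 37K10; Secondary 35Q53, 14M15, 16S32}

\begin{abstract}
We prove that the KP equation has the Painlev\'e property. Every local holomorphic solution with values in a finite dimensional complex algebra $R$ is meromorphic in $x$ on the whole plane, and has a tau function which is entire in $x$ of order at most four. This appears to be new even for $R=\C$. We use it to classify the solutions that are rational in $x$ and vanish at infinity, with no assumption on their poles. They correspond to the points of the Horozov--Yakimov adelic Grassmannian $\Grad(R)$ that are asymptotic to $\exp(xz)$. We partition this set into smooth affine Calogero--Moser spaces indexed by the projective $R$-modules, and show that these are coadjoint orbits of a necklace Lie algebra when $R$ is symmetric.
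\end{abstract}
\maketitle

\section{Introduction}

\subsection{The KP equation, its Grassmannians, and the Painlev\'e property}
The Kadomtsev--Petviashvili equation
\begin{equation}\label{scalarKP}
(4u_t-u_{xxx}-6uu_x)_x=3u_{yy}
\end{equation}
is solved in formal power series by Sato's Grassmannian \cite{Sa}. The smaller Grassmannian of Segal and Wilson \cite{SW} produces solutions that are meromorphic on $\C^3$. Inside it lies Wilson's adelic Grassmannian \cite{Wi1}. By the work of Krichever \cite{Kr}, Shiota \cite{Sh} and Wilson \cite{Wi2}, the latter parametrizes the rational solutions decaying in $x$, and is the disjoint union of the Calogero--Moser spaces.

A general local holomorphic solution of \eqref{scalarKP} lies outside the Segal--Wilson class. By the Cauchy--Kovalevskaya theorem, $u$ and its first three $x$-derivatives can be arbitrary holomorphic germs on the plane $x=0$. Since the work of Ablowitz, Ramani and Segur \cite{ARS}, Weiss, Tabor and Carnevale \cite{WTC}, and Ward \cite{Wa}, one expects an integrable equation to have the \emph{Painlev\'e property}: its solutions should have only poles on noncharacteristic hypersurfaces. The KP equation passes the test of \cite{WTC}, which produces families of Laurent series solutions. That test does not exclude other singularities.

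For a large class of soliton equations in two variables, including KdV and Boussinesq, Domrin \cite{D1,D2} proved that every local holomorphic solution is meromorphic in $x$ on all of $\C$. He also constructed entire tau functions for KdV and related equations \cite{D3}. His proofs use a local scattering theory for ordinary differential operators. We know of no such result for the KP equation, whose linear problem is a partial differential equation.

Horozov and Yakimov \cite{HY} recently attached an adelic Grassmannian $\Grad(R)$ to each finite dimensional algebra $R$. They raised the problems of partitioning it into generalized Calogero--Moser spaces, and of realizing these as coadjoint orbits of necklace Lie algebras. Behind these problems is the question of whether $\Grad(R)$ accounts for all decaying rational solutions of the $R$-valued KP equation. The classical method of following the poles does not apply directly, because in the noncommutative case poles of high order can persist for all times.

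We prove the Painlev\'e property for the KP equation over every $R$, and use it to answer this question.

\subsection{The Painlev\'e property}
The \textbf{KP equation with values in $R$} is
\begin{equation}\label{KP}
\big(4\vph_t-\vph_{xxx}-6\vph_x^2\big)_x-3\vph_{yy}+6[\vph_x,\vph_y]=0 .
\end{equation}
For $R=\C$, the local solutions of \eqref{scalarKP} are precisely the functions $u=2\vph_x$. Indeed, for any primitive $\vph$ of $u/2$ the left side of \eqref{KP} is independent of $x$, and it can be cancelled by adding a function of $(y,t)$ to $\vph$.

\begin{thmA}
Let $D\subseteq\C$ and $\Omega\subseteq\C^2$ be domains, and let $\vph:D\times\Omega\to R$ be a holomorphic solution of \eqref{KP}.
\begin{enumerate}
\item The function $\vph$ extends to a meromorphic function on $\C\times\Omega$.
\item Each point of $\Omega$ has a neighborhood $\Omega'$ for which there is a holomorphic function $\tau:\C\times\Omega'\to\C$, not identically zero on any line $\C\times\{(y,t)\}$, such that $\tau\vph$ is holomorphic and
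\[
\tr\vph_x=\p_x^2\log\tau,\qquad |\tau(x,y,t)|\le\exp\big(C(1+|x|)^4\big).
\]
\end{enumerate}
\end{thmA}

\begin{rem}\hfill
\begin{enumerate}
\item For $R=\C$, the theorem says that every local holomorphic solution of \eqref{scalarKP} is $2\p_x^2\log\tau$ with $\tau$ entire in $x$.
\item Suppose that a possibly multivalued solution is holomorphic off a hypersurface transversal to $\p_x$. Apply the theorem to a thin polydisc next to the hypersurface. It follows that the solution is single valued and meromorphic there. This is the Painlev\'e property in the sense of \cite{Wa}.
\item Neither the domain $\C\times\Omega$ nor the exponent $4$ can be improved, see Example \ref{ex-sharp}.
\end{enumerate}
\end{rem}

The proof combines a Gevrey estimate with a Fredholm alternative, following Domrin's strategy. The integral equation that we use is of the Gelfand--Levitan type familiar from the dressing method \cite{ZS,PS}, where it serves to construct solutions. The new point is that \emph{every} local solution comes from such an equation with an entire kernel. This rests on Proposition \ref{Gevrey}, in which the $y$- and $t$-equations of the linear problem are used together to control a formal wave function.

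\subsection{Calogero--Moser spaces and rational solutions}\label{intro-CM}
We recall the construction of \cite{HY}. Fix a decomposition $1=e_1+\dots+e_m$ into primitive orthogonal idempotents of $R$. Let $L$ be a monic $R$-valued differential operator with rational coefficients which is a right factor of a nonzero scalar operator with constant coefficients. By \cite[Theorem A]{HY}, $\ker L$ is a free right $R$-module. It has a basis with invertible Wronski matrix consisting of functions $\sum_ip_{ij}(x)\exp(\lambda_{ij}x)e_i$, where $p_{ij}\in R[x]$ and $1\le j\le\ord L$. The set $\Grad(R)$ consists of the functions
\begin{equation}\label{HYnorm}
\big(L\exp(xz)\big)\,g(z)^{-1},\qquad g(z)=\sum_i\prod_j(z-\lambda_{ij})\,e_i ,
\end{equation}
for all such operators and bases. Put
\[
\Grad_0(R):=\{\Phi\in\Grad(R)\mid \Phi(x,z)\exp(-xz)\to1\text{ as }x\to\infty\}.
\]
For $R=\C$ this condition is automatic \cite{Wi1}. In general it is not (Example \ref{ex-dual}), and it is necessary for Wilson's involution $x\leftrightarrow z$ to be defined.

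A \textbf{Calogero--Moser datum over $R$} is a finite dimensional right $R$-module $P$ with maps
\[
X,Y\in\End_R(P),\qquad v\in\Hom_R(R,P),\qquad w\in\Hom_R(P,R)
\]
that satisfy
\begin{equation}\label{CM}
[X,Y]+vw=1 .
\end{equation}
The \textbf{Calogero--Moser space} $\CC_P(R)$ is the set of such data on $P$ modulo $\Aut_R(P)$. We identify $\End_R(R)$ with $R$, so that $wfv\in R$ for $f\in\End_R(P)$.

\begin{thmB}\hfill
\begin{enumerate}
\item The formula
\begin{equation}\label{Baker}
\Phi(x,z)=\big(1-w(x-X)^{-1}(z-Y)^{-1}v\big)\exp(xz)
\end{equation}
defines a bijection $\bigsqcup_P\CC_P(R)\to\Grad_0(R)$, where $P$ runs over the isomorphism classes of finite dimensional projective right $R$-modules.
\item For each such $P$, the space $\CC_P(R)$ is a smooth connected affine variety of dimension $\dim P+\dim\Hom_R(P,R)$.
\item If $R$ is symmetric, then $\CC_P(R)$ is symplectic and is a coadjoint orbit of the necklace Lie algebra $\mathfrak n(R)$ defined in \S\ref{geometry}.
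\end{enumerate}
\end{thmB}

As in \cite{G,BL}, a coadjoint orbit means here a smooth connected variety with a closed embedding in $\mathfrak n(R)^*$, whose tangent spaces are spanned by the coadjoint vector fields. Some hypothesis on $R$ is needed in (3), since $\CC_P(R)$ can have odd dimension (Example \ref{ex-A2}).

We call $\vph$ \emph{rational and decaying} if $\vph=A/h$, where $h$ is a monic scalar polynomial in $x$ and $A$ is an $R$-valued polynomial in $x$ of smaller degree. The coefficients of $A$ and $h$ are only assumed to be holomorphic on some domain $\Omega\subseteq\C^2$.

\begin{thmC}
The rational decaying solutions of \eqref{KP} are exactly the functions
\begin{equation}\label{ratsol}
\vph(x,y,t)=w\,(x+2yY+3tY^2-X)^{-1}v
\end{equation}
attached to Calogero--Moser data over $R$. The datum is determined by $\vph$ up to isomorphism. Hence these solutions are parametrized by $\Grad_0(R)$.
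\end{thmC}

For matrix algebras, the spaces $\CC_P(R)$ are the spin Calogero--Moser, or Gibbons--Hermsen, spaces. Their relation to matrix KP solutions was studied in \cite{KBBT,BeGK,CS}. Formula \eqref{Baker} appears, up to signs, in \cite{BeGK,Wi3}. Descriptions through $\mathcal D$-modules were given by Baranovsky--Ginzburg--Kuznetsov \cite{BGK} and Ben-Zvi--Nevins \cite{BN}. What Theorem C adds in the matrix case is completeness. It assumes only the single equation \eqref{KP}, and nothing about higher flows, wave functions, or the orders and ranks of the poles.

\subsection{Organization of the paper}
Section \ref{wave} sets up formal wave functions. Theorems A, B and C are proved in Sections \ref{painleve}, \ref{CMspaces} and \ref{rational}, respectively. Section \ref{examples} is devoted to examples.

\subsection{Terminology and notation}
Throughout, $R$ is a finite dimensional associative unital complex algebra with a fixed submultiplicative norm, and $\tr r$ is the trace of right multiplication by $r$ on $R$. The algebra is \emph{symmetric} if it has a linear form $\ell$ for which $\ell(rr')$ is a symmetric nondegenerate bilinear form. Dimensions are taken over $\C$, and $\p=\p_x$. The letter $C$ denotes a positive constant that may change from line to line.

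\section{Formal wave functions}\label{wave}
Here we attach formal wave functions to a local solution of \eqref{KP}, and describe the freedom in their choice. The existence statement is classical. We prove it in the form in which it will be used.

\subsection{The linear problem}\label{linear}
Put $a=\vph_x$ and
\[
B_2=\p^2+2a,\qquad B_3=\p^3+3a\p+\tfrac32(\vph_{xx}+\vph_y).
\]
A direct computation shows that $2[\p_y-B_2,\p_t-B_3]$ equals the left side of \eqref{KP}. Let $\theta=xz+yz^2+tz^3$. A \emph{wave function} of $\vph$ is a formal expression
\[
\psi=\chi e^\theta,\qquad\chi=\sum_{j\ge0}\xi_jz^{-j},\qquad\xi_0=1,
\]
with holomorphic $R$-valued coefficients $\xi_j(x,y,t)$, such that $\psi_y=B_2\psi$ and $\psi_t=B_3\psi$. Its \emph{wave operator} $K=\sum_j\xi_j\p^{-j}$ then satisfies Sato's equations
\begin{equation}\label{Sato}
K_y=-(K\p^2K^{-1})_-K,\qquad K_t=-(K\p^3K^{-1})_-K .
\end{equation}
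Conversely, suppose that $K=1+\sum_{j\geq 1}\xi_j\p^{-j}$ satisfies \eqref{Sato}. Comparing the leading coefficients gives $(K\p^nK^{-1})_+=B_n$ for $n=2,3$, with $\vph=-\xi_1$. The operators $\p_y-B_2$ and $\p_t-B_3$ are the conjugates of $\p_y-\p^2$ and $\p_t-\p^3$ by $K$. So they commute, and $\vph$ solves \eqref{KP}.

\subsection{Existence and uniqueness}
Let $\vph$ be a holomorphic solution of \eqref{KP} on a polydisc centered at the origin. Set
\[
H_0=\p_y-B_2,\qquad S_0=\p_t-B_3-\tfrac34\,\p H_0 .
\]
Note that $H_0(1)=-2\vph_x$ and $S_0(1)=-\frac32\vph_y$.

\begin{lemma}\label{exist}
The expression $\chi e^\theta$ is a wave function if and only if
\begin{equation}\label{rec}
2\,\p_x\xi_{j+1}=H_0\xi_j,\qquad\tfrac32\,\p_y\xi_{j+1}=S_0\xi_j\qquad(j\ge0).
\end{equation}
There is a unique wave function with arbitrarily prescribed holomorphic values $\xi_j(0,0,t)$, $j\ge1$. The function $\xi_1+\vph$ depends only on $t$.
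\end{lemma}

\begin{proof}
The operators $H=e^{-\theta}(\p_y-B_2)e^\theta$ and $T=e^{-\theta}(\p_t-B_3)e^\theta$ commute. Put $S=T-(\frac32z+\frac34\p)H$. Then
\[
H=-2z\p_x+H_0,\qquad S=-\tfrac32z\p_y+S_0,\qquad HS-SH=-\tfrac32a_xH .
\]
The equations $H\chi=T\chi=0$ are equivalent to $H\chi=S\chi=0$, which is \eqref{rec}.

Suppose that \eqref{rec} holds for $j<n$, and let $\chi_n=\sum_{j\le n}\xi_jz^{-j}$. Then $H\chi_n=z^{-n}H_0\xi_n$ and $S\chi_n=z^{-n}S_0\xi_n$. Apply the commutation relation to $\chi_n$ and take the coefficient of $z^{1-n}$. This gives $2\p_xS_0\xi_n=\frac32\p_yH_0\xi_n$, which is the compatibility condition for \eqref{rec} with $j=n$. Thus $\xi_{n+1}$ exists and is unique up to adding a function of $t$. The last claim is the case $j=0$ of \eqref{rec}.
\end{proof}

We call a wave function \emph{normalized} if $\chi(0,0,t)=1$.

\begin{lemma}\label{freedom}
Let $\xi_j$ be the coefficients of the normalized wave function. Each coefficient of any wave function of $\vph$ on the same polydisc is a finite sum of terms $x^ky^l\xi_j\,g(t)$, with $g$ holomorphic and $R$-valued.
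\end{lemma}

\begin{proof}
Let $N=(3z^2)^{-1}(\p_z+x+2yz)$. The operator $N+t=e^{-\theta}(3z^2)^{-1}\p_z\,e^\theta$ commutes with $H$ and $T$. Hence $[H,N]=0$ and $[T,N]=-1$. Let $\chi$ be normalized. For every $g(t)$, the series
\[
\chi^g:=\sum_{n\ge0}\frac1{n!}(N^n\chi)\,g^{(n)}(t)=g(t)+O(z^{-1})
\]
is therefore killed by $H$ and $T$. Its coefficients have the stated form, because $N$ lowers the degree in $z$. By choosing $g_1,g_2,\dots$ successively, we can give $\chi+\sum_{j\ge1}z^{-j}\chi^{g_j}$ any prescribed values on the line $x=y=0$. Now apply the uniqueness in Lemma \ref{exist}.
\end{proof}

\section{The Painlev\'e property}\label{painleve}
This section proves Theorem A. We first bound the normalized wave function on the plane $x=0$. From this we bound the coordinates of the associated point of Sato's Grassmannian. Finally we recover the solution from that point by a Fredholm equation.

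Fix a solution $\vph$ on a polydisc centered at the origin, with normalized wave function $\psi=\chi e^\theta$.

\subsection{A Gevrey estimate}
Write
\[
\alpha=\chi|_{x=0}=\sum_j\alpha_j(y,t)z^{-j},\qquad\beta=\chi_x|_{x=0}=\sum_j\beta_j(y,t)z^{-j}.
\]

\begin{proposition}\label{Gevrey}
On a neighborhood of the origin in $\C^2$ we have $|\alpha_j|,|\beta_j|\le C^{j+1}\sqrt{j!}$ for all $j$.
\end{proposition}

\begin{proof}
\emph{Step 1. A closed system on $x=0$.} We use $\psi_{xx}=\psi_y-2a\psi$ to eliminate the higher $x$-derivatives from $\psi_t=B_3\psi$ and from its $x$-derivative. This gives
\[
\psi_t=\psi_{xy}+a\psi_x+b\psi,\qquad\psi_{xt}=\psi_{yy}-a\psi_y+c\psi_x+d\psi,
\]
where $b=\frac32\vph_y-\frac12\vph_{xx}$, $c=a_x+b$ and $d=b_x-2a_y-2a^2$. On $x=0$ we have $\psi=\alpha e^\theta$ and $\psi_x=(z\beta_{}z^{-1}+z\alpha)e^\theta=(z\alpha+\beta)e^\theta$. Introduce $\gamma=z\beta+a\alpha$ and $\delta=\alpha_y$, and let $J=\int_0^y$. The two equations and the normalization become
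\begin{equation}\label{system}
\begin{aligned}
\gamma+\delta&=z^{-1}(\alpha_t-\beta_y-a\beta-b\alpha),\\
\gamma-2\delta&=z^{-1}(c\alpha-\alpha_t)+z^{-2}(\delta_y-a\delta-\beta_t+c\beta+d\alpha),\\
\beta&=z^{-1}(\gamma-a\alpha),\qquad\quad\alpha=1+J\delta .
\end{aligned}
\end{equation}
In terms of $\gamma$ and $\delta$, every derivative on the right is accompanied either by an integration or by at least two powers of $z^{-1}$. This is the source of the exponent $1/2$.

\emph{Step 2. Norms.} Choose $0<\rho\le1$ so that $a,b,c,d$ are holomorphic and bounded on the bidisc of radius $2\rho$ in the plane $x=0$. For a germ $f(y,t)$ and $n\ge0$ put
\[
\|f\|_n=\sup_{k,l\ge0}\frac{\rho^{k+l}\,|\p_y^k\p_t^lf(0,0)|}{(n+k+l)!}.
\]
It is immediate that
\[
\|f\|_{n+1}\le\|f\|_n,\qquad\|f_y\|_{n+1},\,\|f_t\|_{n+1}\le\rho^{-1}\|f\|_n,\qquad\|Jf\|_n\le\rho\|f\|_{n+1}.
\]
In particular $\|Jf\|_n$ and $\|\p_tJf\|_n$ are at most $\|f\|_n$.

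If $g$ is holomorphic and $|g|\le M$ on the bidisc of radius $2\rho$, then $\|gf\|_n\le4M\|f\|_n$ for all $n$. This follows from the Leibniz rule, the Cauchy estimates for $g$, and the inequality
\[
\frac{\mu!}{(\mu-\nu)!}\le\frac{(n+|\mu|)!}{(n+|\mu|-|\nu|)!}
\]
for multi-indices $\nu\le\mu$.

\emph{Step 3. Induction.} Let $m_j$ be the maximum of the norms $\|\cdot\|_{\lfloor j/2\rfloor}$ of
\[
\alpha_j,\quad\p_t\alpha_j,\quad\beta_{j+1},\quad\gamma_j,\quad\delta_j,
\]
and put $m_j=0$ for $j<0$. Since $\alpha_0=1$, $\beta_0=\gamma_0=\delta_0=0$ and $\beta_1=-a$, the number $m_0$ is finite.

For $j\ge1$, take the coefficients of $z^{-j}$ in the first two lines of \eqref{system}. The differentiated terms are
\[
\p_t\alpha_{j-1},\qquad\p_y\beta_{j-1},\qquad\p_y\delta_{j-2},\qquad\p_t\beta_{j-2}.
\]
Their norms $\|\cdot\|_{\lfloor j/2\rfloor}$ are at most $m_{j-1}$, $m_{j-2}/\rho$, $m_{j-2}/\rho$ and $m_{j-3}/\rho$, respectively. The other terms are controlled by the product estimate. This bounds $\gamma_j$ and $\delta_j$. The last line of \eqref{system} then bounds $\alpha_j$, $\p_t\alpha_j$ and $\beta_{j+1}$. We obtain
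\[
m_j\le C(m_{j-1}+m_{j-2}+m_{j-3})
\]
with $C$ independent of $j$, and hence $m_j\le C^{j+1}$.

For $|y|+|t|\le\rho/2$, Taylor's formula gives
\[
|f(y,t)|\le\|f\|_n\sum_{k\ge0}\frac{(n+k)!}{k!}\,2^{-k}=2^{n+1}n!\,\|f\|_n .
\]
The proposition follows, because $\lfloor j/2\rfloor!\le\sqrt{j!}$.
\end{proof}

\subsection{The point of the Grassmannian}
For fixed $(y,t)$, let $W\subset R((z^{-1}))$ be the left $R$-module spanned by the series $e^{-\theta}\p_x^n\psi|_{x=0}$, $n\ge0$. The $n$-th series has leading term $z^n$. So $W$ has a unique basis of the form
\[
g_n=z^n+\sum_{j\ge0}F_{nj}(y,t)\,z^{-j-1},\qquad n\ge0 .
\]

\begin{proposition}\label{coords}
On a bidisc $\Omega'$ centered at the origin, the functions $F_{nj}$ are holomorphic and satisfy $|F_{nj}|\le C^{n+j+1}\sqrt{n!\,j!}$.
\end{proposition}

\begin{proof}
By the equation $\psi_y=B_2\psi$, the functions $\p_y^i\psi$ and $\p_y^i\psi_x$ are obtained from $\psi$ by monic differential operators in $x$ of orders $2i$ and $2i+1$. Therefore $W$ also has the basis
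\[
f_{2i}=(z^2+\p_y)^i\alpha,\qquad f_{2i+1}=z\,(z^2+\p_y)^i(\alpha+z^{-1}\beta).
\]
Write $f_n=z^n+\sum_{l\ge1}f_{n,l}z^{n-l}$. Let $\kappa$ denote $\alpha$ if $n$ is even, and $\alpha+z^{-1}\beta$ if $n$ is odd. Then
\[
f_{n,l}=\sum_{2k\le l}\binom{\lfloor n/2\rfloor}{k}\,\p_y^k\kappa_{l-2k}.
\]
By Proposition \ref{Gevrey} and the Cauchy estimates, the $k$-th term is bounded by $C^l\,n^k\sqrt{(l-2k)!}$ on a smaller bidisc. Hence there is a constant $C_1$ such that
\[
|f_{n,l}|\le(C_1\sqrt N)^l\qquad\text{whenever }n\le N\text{ and }1\le l\le N .
\]
We have $g_n=f_n-\sum_{l=1}^nf_{n,l}\,g_{n-l}$, that is,
\[
F_{nj}=f_{n,n+j+1}-\sum_{l=1}^nf_{n,l}\,F_{n-l,j}.
\]
For fixed $j$ and $N$, induction on $n$ gives $|F_{nj}|\le2^n(C_1\sqrt N)^{n+j+1}$ as long as $n+j+1\le N$. Take $N=n+j+1$ and use $N^N\le e^NN!\le(3e)^Nn!\,j!$.
\end{proof}

It follows that
\[
F(s,s')=\sum_{n,j\ge0}F_{nj}\,\frac{s^n}{n!}\,\frac{(-s')^j}{j!}
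\]
is a holomorphic function of $(s,s',y,t)\in\C^2\times\Omega'$. Consider also the formal power series in $x$ and $s$
\[
\KK(x,s)=\sum_{j\ge0}\xi_{j+1}(x,y,t)\,\frac{(x-s)^j}{j!}.
\]

\begin{lemma}\label{GL}
The series $\KK$ is the unique formal power series solution of
\begin{equation}\label{GLeq}
\KK(x,s')=F(x,s')+\int_0^x\KK(x,s)F(s,s')\,ds .
\end{equation}
\end{lemma}

\begin{proof}
For $g\in R((z^{-1}))$, let $g_+$ be its polynomial part. Let $\widehat g\in R[[s']]$ be the image of $g-g_+$ under the substitution $z^{-j-1}\mapsto(-s')^j/j!$. For $g\in W$ we have $\widehat g=\Lambda(g_+)$, where $\Lambda$ is the left $R$-linear map with $\Lambda(z^n)=\widehat g_n$. Note that $\Lambda(e^{sz})=F(s,s')$.

The Taylor coefficients of $\chi e^{xz}$ at $x=0$ belong to $W$, so the relation $\widehat g=\Lambda(g_+)$ holds for $g=\chi e^{xz}$. It turns into \eqref{GLeq} by the identities
\[
(z^{-j-1}e^{xz})_+=\int_0^x\frac{(x-s)^j}{j!}\,e^{sz}\,ds,\qquad
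(z^{-j-1}e^{xz})^{\wedge}=\frac{(x-s')^j}{j!}.
\]
The solution is unique because the integral raises the total degree.
\end{proof}

\subsection{Proof of Theorem A}
We prove a stronger local statement, which will also be needed in Section \ref{rational}.

\begin{theorem}\label{strong}
Let $\vph$ be a holomorphic solution of \eqref{KP} on a polydisc centered at the origin. There are a bidisc $\Omega'$ centered at the origin and a holomorphic function $\tau$ on $\C\times\Omega'$ such that
\[
\tau(0,y,t)=1,\qquad\p_x^2\log\tau=\tr\vph_x,\qquad|\tau|\le\exp\big(C(1+|x|)^4\big).
\]
Moreover, for every wave function of $\vph$ on the polydisc, all products $\tau\xi_j$ extend holomorphically to $\C\times\Omega'$.
\end{theorem}

\begin{proof}
For $(x,y,t)\in\C\times\Omega'$, define an operator on $L^2([0,1],R)$ by
\[
(\mathbf Fg)(\sigma')=x\int_0^1g(\sigma)F(x\sigma,x\sigma')\,d\sigma .
\]
The terms of $F$ with a fixed $n$ contribute an operator of rank at most $\dim R$. Proposition \ref{coords} and the inequality $r^n/\sqrt{n!}\le2^{-n}e^{2r^2}$ show that its norm is at most $2^{-n}E$, where $E=\exp(C(1+|x|)^2)$. Thus $\mathbf F$ is a holomorphic family of trace class operators. Its singular values of index greater than $n\dim R$ are at most $2^{1-n}E$.

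Put $\tau=\det(1-\mathbf F)$. By the theory of Fredholm determinants \cite[Chapters 3 and 5]{Si}, both $\tau$ and $\tau\,(1-\mathbf F)^{-1}$ are holomorphic on $\C\times\Omega'$, and
\[
\log|\tau|\le\dim R\,\sum_{n\ge0}\log(1+2^{1-n}E)\le C(1+|x|)^4 .
\]
Clearly $\tau=1$ for $x=0$.

Where $\tau\ne0$, we solve \eqref{GLeq} on the segment $s'\in[0,x]$ by applying $(1-\mathbf F)^{-1}$. The right side of \eqref{GLeq} then defines the solution for all $s'\in\C$. Its product with $\tau$ is holomorphic on $\C^2\times\Omega'$. The solution itself is holomorphic near $x=0$, and by Lemma \ref{GL} its Taylor series is $\KK$. We denote it by the same letter. Since
\[
\xi_{j+1}=(-\p_s)^j\KK(x,s)\big|_{s=x},
\]
all products $\tau\xi_j$ extend holomorphically for the normalized wave function. Lemma \ref{freedom} gives the same for all other wave functions.

Finally, for small $x$,
\[
\log\tau=-\sum_{n\ge1}\frac1n\int_{[0,x]^n}\tr\big(F(s_1,s_2)\cdots F(s_n,s_1)\big)\,ds_1\cdots ds_n .
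\]
Differentiating and comparing with the Neumann series of \eqref{GLeq}, we get $\p_x\log\tau=-\tr\KK(x,x)=-\tr\xi_1$. Since $\xi_1+\vph$ depends only on $t$, this gives $\p_x^2\log\tau=\tr\vph_x$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Equation \eqref{KP} is invariant under translations, so Theorem \ref{strong} applies at every point of $D\times\Omega$. For the normalized wave function we have $\vph=\vph(0,0,t)-\xi_1$. This gives an extension of the germ of $\vph$ to $\C\times\Omega'$ with the properties in (2). By the identity theorem it agrees with $\vph$ on $D\times\Omega'$. For the same reason, the extensions for different $\Omega'$ agree on overlaps, which proves (1).
\end{proof}

\section{The Calogero--Moser spaces of a finite dimensional algebra}\label{CMspaces}
This section proves Theorem B and does not depend on Section \ref{painleve}. We attach a possibly infinite dimensional solution of \eqref{CM} to an arbitrary formal operator $K$. We then show that it is finite dimensional when $K$ and $K^{-1}$ are rational. For $R=\C$, related direct constructions of the Calogero--Moser matrices are due to Berest--Chalykh \cite{BC} and Berest--Chalykh--Eshmatov \cite{BCE}.

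\subsection{Calogero--Moser data and operators}
By a \emph{word} we mean a monomial in $X$ and $Y$. Consider a solution of \eqref{CM} on a right $R$-module $P$ of any dimension. We call it \emph{minimal} if, as $f$ runs over all words, the images of the maps $fv$ span $P$ and the maps $wf$ have no common kernel.

\begin{lemma}\label{proj}
Every Calogero--Moser datum is minimal, and its module $P$ is projective.
\end{lemma}

\begin{proof}
The relation $[X,Y]=1$ has no solution in a nonzero finite dimensional algebra. It holds on the quotient of $P$ by the images of the maps $fv$, and on the common kernel of the maps $wf$. So both of these modules vanish. It also holds in the quotient of $\End_R(P)$ by the ideal of maps that factor through a finitely generated free module. Hence $1_P$ factors through such a module.
\end{proof}

We work with formal series $\sum c_{ij}x^i\p^j$ in which $i$ and $j$ are bounded above, multiplied as pseudodifferential operators. Let $\GG$ be the group of series
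\[
K=1-\sum_{i,j\ge0}k_{ij}\,x^{-i-1}\p^{-j-1},\qquad k_{ij}\in R .
\]
We call $K\in\GG$ \emph{rational} if there are monic scalar polynomials $p$ and $q$ such that
\[
p(x)\,K\,q(\p)\in R[x,\p]\qquad\text{and}\qquad q(\p)\,K^{-1}p(x)\in R[x,\p].
\]
Given a solution of \eqref{CM}, put $\sa=x-X$ and $\sbb=\p-Y$. Then $\sbb\sa-\sa\sbb=vw$. This identity shows that the two series
\begin{equation}\label{K}
K=1-w\,\sa^{-1}\sbb^{-1}v,\qquad K^{-1}=1+w\,\sbb^{-1}\sa^{-1}v
\end{equation}
are inverse to each other. Here $k_{ij}=wX^iY^jv$.

\begin{proposition}\label{realize}
Formula \eqref{K} gives a bijection between the isomorphism classes of minimal solutions of \eqref{CM} and the elements of $\GG$. The module $P$ is finite dimensional if and only if $K$ is rational.
\end{proposition}

\begin{proof}
Given $K$, let $\Delta$ be the free right $R$-module with basis $u_{ij}$, $i,j\ge0$. Define
\begin{gather*}
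v(1)=u_{00},\qquad w(u_{ij})=k_{ij},\qquad Xu_{ij}=u_{i+1,j},\\
Yu_{0j}=u_{0,j+1},\qquad Yu_{i+1,j}=XYu_{ij}-u_{ij}+u_{00}k_{ij}.
\end{gather*}
Then \eqref{CM} holds and $u_{ij}=X^iY^jv(1)$. The quotient $P$ of $\Delta$ by the common kernel of the maps $wf$ is a minimal solution with operator $K$.

Any other minimal solution with operator $K$ receives the map $u_{ij}\mapsto X^iY^jv(1)$ from $\Delta$. This map is compatible with $X$, $v$, $w$ and, by induction on $i$, with $Y$. By minimality it induces an isomorphism from $P$. This proves the first claim.

If $\dim P<\infty$, then $K$ is rational, with $p$ and $q$ the characteristic polynomials of $X$ and $Y$ over $\C$. Conversely, let $K$ be rational. By \eqref{K},
\[
wX^iY^jq(Y)v=0\quad\text{and}\quad wY^jX^ip(X)v=0\qquad\text{for all }i,j\ge0 .
\]
Relation \eqref{CM} expresses each $wf$ as a left $R$-linear combination of the maps $wX^iY^j$, and also of the maps $wY^jX^i$. Minimality therefore gives
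\[
q(Y)v=0,\qquad p(X)v=0 .
\]
The first equality shows that $P$ is a finitely generated $\C[X]$-module. The second shows that its torsion submodule contains $v(R)$.

The torsion submodule is stable under $Y$. Indeed, if $g(X)u=0$, then \eqref{CM} gives
\[
g(X)^2\,Yu\in2g'(X)g(X)u+\C[X]\,v(R)=\C[X]\,v(R).
\]
So all of $P$ is torsion, and $\dim P<\infty$.
\end{proof}

\subsection{Proof of Theorem B, part I}
We prove statement (1).

Let $\Phi\in\Grad_0(R)$ be given by \eqref{HYnorm}, with $QL=f(\p)$ for a nonzero $f\in\C[z]$. Then $\Phi=K\exp(xz)$, where $K=L\,g(\p)^{-1}$. The condition at $x=\infty$ says that $K\in\GG$. Since $K^{-1}=g(\p)f(\p)^{-1}Q$, the element $K$ is rational. By Proposition \ref{realize} and Lemma \ref{proj}, $\Phi$ has the form \eqref{Baker} for a unique isomorphism class of data, and $P$ is projective.

Conversely, take a datum and let $q$ be the characteristic polynomial of $Y$, of degree $n$. By \eqref{K}, both $L=Kq(\p)$ and $q(\p)K^{-1}$ are monic differential operators with rational coefficients. Hence $L$ is a right factor of $q(\p)^2$. By the result of \cite{HY} recalled in \S\ref{intro-CM}, we have $\ker L=\bigoplus_\lambda N_\lambda$ with $N_\lambda\subset R[x]e^{\lambda x}$. It suffices to show that $N_\lambda$ is free of rank equal to the multiplicity $n_\lambda$ of $\lambda$ as a root of $q$. A union of bases of the $N_\lambda$ then gives $g=q$ in \eqref{HYnorm}.

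The companion system of $L$ has the form $U'=A(x)U$, where $A\in M_n(R)[[x^{-1}]]$ and $A(\infty)$ is the companion matrix of $q$. The operator $\operatorname{ad}A(\infty)$ is invertible on the blocks joining different generalized eigenspaces of $A(\infty)$. So a gauge transformation in $1+x^{-1}M_n(R)[[x^{-1}]]$, constructed order by order, splits the system into blocks $R((x^{-1}))^{n_\lambda}$. A comparison of leading terms shows that solutions with exponent $\lambda$ lie in the $\lambda$-block. Since the Wronski matrix is invertible,
\[
N_\lambda\otimes\C((x^{-1}))\cong R^{n_\lambda}\otimes\C((x^{-1})).
\]
The Noether--Deuring theorem now gives $N_\lambda\cong R^{n_\lambda}$. \qed

\begin{rem}
The construction is functorial. A homomorphism $R\to R'$ induces a map $\CC_P(R)\to\CC_{P\otimes_RR'}(R')$, which applies the homomorphism to the values of \eqref{Baker}. The duality $\Hom_R(-,R)$ sends $(X,Y,v,w)$ to the datum $(Y^\vee,X^\vee,w^\vee,v^\vee)$ over $R^{\mathrm{op}}$, whose function is $\Phi(z,x)$. So Wilson's involution is a bijection $\Grad_0(R)\to\Grad_0(R^{\mathrm{op}})$.
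\end{rem}

\subsection{Proof of Theorem B, part II}\label{geometry}
Fix a projective module $P$, and let $Z_P$ be the variety of solutions of \eqref{CM} on $P$. We use the following known facts about complex matrices $X,Y,v,w$ of sizes $N\times N$, $N\times N$, $N\times d$ and $d\times N$. The variety $Z_{N,d}$ of solutions of \eqref{CM} is nonempty, smooth and connected. It is a principal $GL_N$-bundle over a smooth affine variety $\CC_{N,d}$. See \cite[\S1]{Wi3} and \cite[Theorem 1.2]{CB}.

\emph{Smoothness and connectedness of $Z_P$.} Let $I$ be a two-sided ideal of $R$, and consider variations of $X,Y,v$ with values in $PI$ and of $w$ with values in $I$. We claim that at any point of $Z_P$, the linearization
\begin{equation}\label{lin}
(\dot X,\dot Y,\dot v,\dot w)\longmapsto[\dot X,Y]+[X,\dot Y]+\dot vw+v\dot w
\end{equation}
maps these variations onto $E_I=\Hom_R(P,PI)$. By Lemma \ref{proj}, every element of $E_I$ is a sum of maps $fv\dot w$, where $f$ is a word and $\dot w\in\Hom_R(P,I)$. Modulo $[X,E_I]+[Y,E_I]$, such a map equals $v(\dot wf)$. This proves the claim.

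Taking $I=R$, we see that $Z_P$ is smooth of dimension
\[
\dim\End_R(P)+\dim P+\dim\Hom_R(P,R).
\]
If $I^2=0$, then \eqref{lin} and the proof of its surjectivity depend only on the datum modulo $I$. The equation for lifting a datum from $R/I$ to $R$ is affine, with linear part \eqref{lin}. So $Z_P\to Z_{P/PI}$ is a bundle of affine spaces. For semisimple $R$, Morita equivalence identifies $Z_P$ with a product of varieties $Z_{N,d}$. Induction on the nilpotency index of the radical shows that $Z_P$ is nonempty and connected.

\emph{The quotient.} Put $N=\dim P$ and $d=\dim R$, and embed $R$ in $\End_\C(R)$ by left multiplication. A point of $Z_{N,d}$ comes from a datum over $R$ if and only if all $wX^iY^jv$ lie in $R$. This follows from Proposition \ref{realize} and the uniqueness of minimal solutions. The module structure is then given by $(fv(r))\,r'=fv(rr')$, so it depends regularly on the point.

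By \eqref{CM}, the class of $wv$ in $R/[R,R]$ is the Hattori--Stallings trace of $1_P$. For $P=\bigoplus_i(e_iR)^{n_i}$ it equals $\sum_in_ie_i$. Reducing modulo the radical, we see that this class determines $P$.

Consequently, the points that come from data on $P$ form a closed $GL_N$-stable subvariety of $Z_{N,d}$. It maps equivariantly to the orbit $GL_N/\Aut_R(P)$ of module structures isomorphic to $P$, with fiber $Z_P$. So it is isomorphic to $GL_N\times_{\Aut_R(P)}Z_P$. Its quotient $\CC_P(R)$ is therefore a smooth connected closed subvariety of $\CC_{N,d}$ of the stated dimension. This proves (2).

By classical invariant theory, the coordinate ring of $\CC_{N,d}$ is generated by the traces of words and the entries of the matrices $wfv$. Every element of the Weyl algebra is a sum of commutators, so \eqref{CM} expresses the former through the latter. Hence the coordinates of the elements $wfv\in R$ generate the coordinate ring of $\CC_P(R)$.

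\emph{Coadjoint orbits.} Let $\mathcal A$ be the algebra obtained from $\C\varepsilon\times R$ by freely adjoining elements
\[
\mathbf x,\mathbf y\in\varepsilon\mathcal A\varepsilon,\qquad\mathbf v\in\varepsilon\mathcal A\,1_R,\qquad\mathbf w\in1_R\,\mathcal A\varepsilon .
\]
The \emph{necklace Lie algebra of $R$} is $\mathfrak n(R)=\mathcal A/[\mathcal A,\mathcal A]$, with the bracket
\[
\{f,g\}=\frac{\p f}{\p\mathbf x}\frac{\p g}{\p\mathbf y}-\frac{\p f}{\p\mathbf y}\frac{\p g}{\p\mathbf x}+\frac{\p f}{\p\mathbf v}\frac{\p g}{\p\mathbf w}-\frac{\p f}{\p\mathbf w}\frac{\p g}{\p\mathbf v}.
\]
The derivatives are cyclic, and the elements of $R$ are treated as constants. For $R=\C$ this is the Lie algebra attached to the Calogero--Moser quiver in \cite{G,BL}.

Let $R$ be symmetric, and let $\Tr$ be the composition of the Hattori--Stallings trace with $\ell$. For projective modules $P'$ and $P''$ it gives a perfect pairing between $\Hom_R(P',P'')$ and $\Hom_R(P'',P')$. So $\Tr(dX\wedge dY+dv\wedge dw)$ is a symplectic form on the space of all quadruples $(X,Y,v,w)$. The moment map of $\Aut_R(P)$ is $[X,Y]+vw$. It is a submersion along $Z_P$, where the action is free. Thus $\CC_P(R)$ is a symplectic reduction.

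Each quadruple makes $\mathcal A$ act on $P\oplus R$, so each $f\in\mathfrak n(R)$ defines an invariant function $\Tr f$. Its gradient is given by the cyclic derivatives of $f$. Therefore, as in \cite{G}, the map $f\mapsto\Tr f$ is a Lie algebra homomorphism from $\mathfrak n(R)$ to the functions on $\CC_P(R)$.

The image contains the functions $\ell(r\,wfv)$, which generate the coordinate ring. Hence the equivariant map $\CC_P(R)\to\mathfrak n(R)^*$ is a closed embedding. For the same reason, the Hamiltonian vector fields of the functions $\Tr f$ span every tangent space. This proves (3). \qed

\section{Rational solutions of the KP equation}\label{rational}
We now combine the two preceding sections to prove Theorem C. The role of Theorem \ref{strong} is to give one denominator for all coefficients of a wave operator.

\subsection{Two auxiliary results}

\begin{lemma}\label{flow}
Take a Calogero--Moser datum, replace $X$ by $X-2yY-3tY^2$, and define $K(y,t)$ by \eqref{K}. Then $K$ satisfies \eqref{Sato}. In particular, \eqref{ratsol} solves \eqref{KP}.
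\end{lemma}

\begin{proof}
Let $f(z)=z^2$ or $z^3$, and let a dot denote $\p_y$ or $\p_t$, respectively. Then $\dot\sa=f'(Y)$. Using \eqref{K}, $vw=\sbb\sa-\sa\sbb$ and $[f(\p),\sa]=f'(\p)$, we find
\begin{align*}
Kf(\p)K^{-1}&=f(\p)-w\,\sa^{-1}f'(\p)\,\sbb^{-1}\sa^{-1}v,\\
\dot KK^{-1}&=w\,\sa^{-1}f'(Y)\,\sbb^{-1}\sa^{-1}v .
\end{align*}
The sum of these is a differential operator, because $(f'(\p)-f'(Y))\sbb^{-1}$ is a polynomial in $\p$. The second one has negative order. This gives \eqref{Sato}. The last claim follows from \S\ref{linear}, since $\xi_1=-w\sa^{-1}v$.
\end{proof}

\begin{lemma}\label{factor}
Let $L,Q\in R((z^{-1}))[\p_z]$ be monic, and suppose that $QL$ is a scalar operator with constant coefficients. Then the coefficients of $L$ and $Q$ are rational functions of $z$.
\end{lemma}

\begin{proof}
Let the operators act on $\bigoplus_\lambda R((z^{-1}))e^{\lambda z}$. They preserve each summand. By the usual Wronskian argument, the kernel of a monic operator of order $n$ has dimension at most $n\dim R$, and in the case of equality its Wronski matrix is invertible.

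Equality holds for $QL$, hence for $L$. The kernel of $QL$ consists of quasipolynomials. So $\ker L$ has a $\C$-basis of functions $u_i(z)e^{\lambda_iz}$ with $u_i\in R[z]$. The equations $L(u_ie^{\lambda_iz})=0$ form a linear system over $\C(z)$ whose unique solution is the list of coefficients of $L$. These coefficients are therefore rational. Those of $Q$ are obtained by division.
\end{proof}

\subsection{Proof of Theorem C}
By Lemma \ref{flow}, the functions \eqref{ratsol} are rational decaying solutions. Conversely, let $\vph=A/h$ be such a solution. After a translation and a shrinking of $\Omega$, we may assume the following: $\Omega$ is a bidisc centered at the origin, the roots of $h$ stay bounded and away from $x=0$, and Theorem \ref{strong} holds with $\Omega'=\Omega$.

\emph{Step 1. A decaying wave function.} Let $\mathcal H$ be the space of $R$-valued functions that are holomorphic on the complement of $\{h=0\}$ in $\mathbb P^1\times\Omega$ and vanish at $x=\infty$. We construct a wave function with $\xi_j\in\mathcal H$ for all $j\ge1$, starting from $\xi_1=-\vph$.

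Suppose that $\xi_1,\dots,\xi_j\in\mathcal H$ have been chosen. Complete them to a wave function near $x=0$, using Lemma \ref{exist}. By \eqref{rec}, the derivatives $\p_x\xi_{j+1}$ and $\p_y\xi_{j+1}$ belong to $\mathcal H$. By Theorem \ref{strong}, $\xi_{j+1}$ is single valued and meromorphic in $x$. So $\p_x\xi_{j+1}$ has no residues, including at infinity. It follows that $\xi_{j+1}$ is the sum of an element of $\mathcal H$ and a holomorphic function of $(y,t)$. The latter is independent of $y$, because $\p_y\xi_{j+1}\in\mathcal H$. We subtract it, as Lemma \ref{exist} allows.

Expanding at $x=\infty$, we obtain a wave operator $K(y,t)\in\GG$. By the first equation in \eqref{rec}, it is the only wave operator of $\vph$ in $\GG$.

\emph{Step 2. A common denominator.} The poles of $\xi_j(x,0,0)$ lie among the finitely many roots of $h(x,0,0)$. By Theorem \ref{strong}, their orders are bounded by the orders of vanishing of $\tau(x,0,0)$, independently of $j$. Hence these functions are rational and have a common polynomial denominator.

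Write $K^{-1}=1+\sum_{j\ge1}\p^{-j}\eta_j$. The $\eta_j$ are differential polynomials in the $\xi_i$, $i\geq 1$, without constant term, so they belong to $\mathcal H$. Taking formal adjoints in \eqref{Sato} shows that
\[
1+\sum_{j\ge1}(-1)^j\eta_j(x,-y,t)\,\p^{-j}
\]
satisfies \eqref{Sato} over $R^{\mathrm{op}}$. So Theorem \ref{strong} applies to it too, and the functions $\eta_j(x,0,0)$ also have a common denominator. Let $p(x)$ be a monic scalar polynomial that clears the denominators of both families.

\emph{Step 3. The datum.} Put $K_0=K(0,0)$. The operators $p(x)K_0$ and $K_0^{-1}p(x)$ are monic polynomials in $x$ with coefficients in $R((\p^{-1}))$. Their product is $p(x)^2$. Apply the isomorphism $\p\mapsto-z$, $x\mapsto\p_z$ and Lemma \ref{factor}. We find that the coefficients of both operators are rational functions of $\p$. Clearing denominators shows that $K_0$ is rational.

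By Proposition \ref{realize}, $K_0$ comes from a unique Calogero--Moser datum. Lemma \ref{flow} produces from this datum a solution of \eqref{Sato} in $\GG$ with initial value $K_0$. Equations \eqref{Sato} express the $y$- and $t$-derivatives of each coefficient $k_{ij}$ as a polynomial in finitely many of these coefficients. So the initial value determines the Taylor series of all $k_{ij}$, and the two solutions coincide.

Comparing the coefficients of $\p^{-1}$ gives \eqref{ratsol}. Undoing the initial translation only adds a polynomial in $Y$ to $X$. The uniqueness of the datum follows from Lemma \ref{flow}, the uniqueness in Step 1, and Proposition \ref{realize}. The last statement of the theorem follows from Theorem B(1). \qed

\section{Examples}\label{examples}

\begin{example}[\emph{Sharpness of Theorem A}]\label{ex-sharp}
For $R=\C$ and any holomorphic function $g$, the function $\vph=x\,g(t)$ solves \eqref{KP}. So there is in general no extension beyond $\C\times\Omega$. Another solution is $\vph=-x^3/(12y^2)$. Up to a factor $\exp(c_0(y,t)+c_1(y,t)x)$, its tau function is $\exp(-x^4/(48y^2))$, which has order exactly $4$ in $x$.
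\end{example}

\begin{example}[\emph{A noncommutative first Painlev\'e equation}]
Let $r\in R$, and let $f(x)$ be a local holomorphic $R$-valued solution of
\[
f''=6f^2+x+r .
\]
Balandin and Sokolov \cite{BS} studied this matrix equation by the Painlev\'e test. Any function $\vph(x,t)$ with $\vph_x=-f(x-3t^2/8)-t/4$ solves \eqref{KP}. So Theorem A shows that $f$ extends meromorphically to $\C$, for all $R$ and $r$.
\end{example}

\begin{example}[\emph{Dual numbers}]\label{ex-dual}
Let $R=\C[\epsilon]/(\epsilon^2)$ and $P=R$. Every datum is isomorphic to a unique one with $v=w=1$, $X=X_0+\epsilon X_1$ and $Y=Y_0+\epsilon Y_1$. Thus $\CC_P(R)\cong\C^4$. With $\zeta=x+2yY_0+3tY_0^2-X_0$, the corresponding solution is
\[
\vph=\frac1\zeta-\epsilon\,\frac{2yY_1+6tY_0Y_1-X_1}{\zeta^2}.
\]
For $Y_1=0$ and $X_1\ne0$, it has a double pole for all $y$ and $t$. The algebra $\C[\epsilon]/(\epsilon^n)$ gives poles of order $n$ in the same way.

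The operator $L=\p-2\epsilon x$ has kernel $(1+\epsilon x^2)R$. It gives the point $(1-2\epsilon x/z)\exp(xz)$ of $\Grad(R)$, which does not belong to $\Grad_0(R)$.
\end{example}

\begin{example}[\emph{The path algebra of the $A_2$ quiver}]\label{ex-A2}
Let $R$ be the algebra of lower triangular $2\times2$ matrices, and let $P=E_{11}R$. Then $\dim P=1$ and $\dim\Hom_R(P,R)=2$. We have $\CC_P(R)\cong\C^3$, and the corresponding solutions are
\[
\vph=\frac{E_{11}+c\,E_{21}}{x+2yY+3tY^2-X},\qquad(X,Y,c)\in\C^3 .
\]
This space has odd dimension, so it is not a coadjoint orbit of any Lie algebra.
\end{example}

\end{document}
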